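\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bil}{\operatorname{Bil}_q(n,m)}
\newcommand{\alt}{\operatorname{Alt}_q(m)}
\newcommand{\her}{\operatorname{Her}_q(n)}
\newcommand{\herpol}{{}^2\!A_{2n-1}}
\newcommand{\half}{\tfrac12 D_m}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\sign}{sign}

\title[A short proof of the LP optimum in classical association schemes]{A short proof of the linear programming optimum for packings in classical association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

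\begin{abstract}
Delsarte's linear program bounds the size of codes in an association scheme. Schmidt and Wei\ss{} determined its optimum in the bilinear, alternating, and Hermitian forms schemes, in the $q$-Johnson scheme, and in two schemes arising from polar spaces. Most of their proof is devoted to showing, by case-by-case estimates and a computer check, that the inner and dual distribution of a hypothetical extremal code are nonnegative. We give a short proof of their theorem in which neither distribution is computed. Summation by parts shows that the successive differences of a suitably normalized distribution are single products, so that nonnegativity comes down to bounding the ratio of two consecutive differences. The same argument covers the Hamming and Johnson schemes. For the latter, it replaces the existence of Steiner systems by an explicit inequality and removes the divisibility conditions.
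\end{abstract}

\maketitle

\section{Introduction}

Linear programming is a principal source of upper bounds in packing problems, from error-correcting codes \cite{MRRW} to sphere packings \cite{CohnElkies}. The method goes back to Delsarte \cite{DelsartePhD}, who formulated it for association schemes. If the scheme comes from a distance-regular graph, then a \emph{$d$-code} is a set of vertices at mutual distance at least~$d$, and Delsarte's program yields an upper bound $\LP(d)$ on its size. To bound $\LP(d)$ from above, it is enough to exhibit a feasible solution of the dual program. To determine $\LP(d)$, one also needs a matching solution of the primal program, and this is the harder task when no code of the right size is available.

Schmidt and Wei\ss{} \cite{SW} solved this problem for six families of $q$-analogs of the Hamming and Johnson schemes. Their main theorem gives $\LP(d)$ in closed form for all parameters of these families. It also records $\LP(d)$ for Hamming schemes over large alphabets and for Johnson schemes that contain suitable Steiner systems. The upper bounds were known from \cite{DelsartePhD}, \cite{DelsarteBilinear}, \cite{DelGoe}, \cite{SchmidtHermitian}, \cite{WXS}, \cite{SWSteiner}. For the lower bounds, Schmidt and Wei\ss{} write the inner and dual distribution of a hypothetical extremal code as $q$-binomial sums and estimate these sums. This is done once for the affine $q$-analogs, once for the ordinary $q$-analogs, and twice more for the two Hermitian schemes with even~$d$. The last case needs a long chain of numerical inequalities and ends with a computer check.

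In this paper, we prove all parts of their theorem by one short argument. The idea is to divide the inner distribution by the valencies and the dual distribution by the multiplicities, and then to look at successive differences. After summation by parts, these differences annihilate all polynomials of degree less than~$r$ and are supported on only $r+1$ points, for a suitable~$r$. They are therefore single products. In the Hamming scheme, for example, the normalized entry at a distance $i\ge d\ge2$ turns out to be a fixed positive multiple of
\begin{equation}\label{eq:example}
\sum_{j=0}^{i-d}\binom{d-2+j}{j}(1-q)^{-j},
\end{equation}
which is visibly nonnegative for $q\ge d$. In general, all entries are partial sums of one series, and it suffices to bound the ratio of consecutive terms. The only exception is the inner distribution in the Hermitian schemes with even~$d$. Taking differences reduces it to the case of odd~$d$.

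Several ingredients come from earlier work. The overall plan of matching a primal with a dual solution, and the positions at which the two distributions vanish, are as in \cite{SW}. Our dual solutions are the known ones, written as products in the eigenvalues. Outside the Hermitian schemes with even $d$, the primal solution is a vector of Tanaka's Erd\H{o}s--Ko--Rado basis \cite{Tanaka}. Tanaka described this vector for general Leonard systems, observed its symmetry under duality, and expressed its coordinates by sums different from ours. The nonnegativity of its dual distribution in the Johnson and $q$-Johnson schemes is the core of the work of Wilson \cite{Wilson} and of Frankl and Wilson \cite{FranklWilson}; see also \cite{Linz}. The first two terms of \eqref{eq:example} give a lower bound for the weight distribution of MDS codes that is due to Tolhuizen, see \cite[Appendix]{EGS}. Finally, the behavior of orthogonal polynomials under divided differences is classical \cite{Hahn}, \cite{AskeyWilson}; we prove the little that we need.

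The paper is arranged as follows. Section~\ref{sec:codes} introduces the schemes and the linear program, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:PQ} collects the standard facts on $P$- and $Q$-numbers that form our only external input. Section~\ref{sec:LP} gives the optimality criterion. The dual and the primal solution are constructed in Sections~\ref{sec:dual} and~\ref{sec:primal}, respectively.

\section{Codes in classical association schemes}\label{sec:codes}

For background on association schemes, we refer to \cite{DelsartePhD}, \cite{BannaiIto}, \cite{BCN}. Let $(X,(R_i))$ be a symmetric association scheme with $n$ classes, adjacency matrices $A_0,\dots,A_n$, and primitive idempotents $E_0,\dots,E_n$. Its \emph{$P$-numbers} and \emph{$Q$-numbers} are defined by $A_i=\sum_kP_i(k)E_k$ and $|X|E_k=\sum_iQ_k(i)A_i$. With the \emph{valencies} $v_i=P_i(0)$ and the \emph{multiplicities} $\mu_k=Q_k(0)$, the normalized numbers
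\[
u_{ik}=P_i(k)/v_i=Q_k(i)/\mu_k
\]
satisfy $u_{i0}=u_{0k}=1$ and
\begin{equation}\label{eq:orth}
\sum_{i=0}^nv_iu_{ik}u_{il}=\frac{|X|}{\mu_k}\,\delta_{kl},\qquad
\sum_{k=0}^n\mu_ku_{ik}u_{jk}=\frac{|X|}{v_i}\,\delta_{ij}.
\end{equation}
We consider the following schemes, each with $n$ classes.

\subsubsection*{Hamming and Johnson schemes}
In $H(n,q)$, the set $X$ consists of the $n$-tuples over an alphabet of size $q\ge2$, and $R_i$ means differing in $i$ positions. In $J(n,m)$ with $m\ge n$, it consists of the $n$-subsets of an $(m+n)$-set, and $R_i$ means having $n-i$ common elements.

\subsubsection*{Affine $q$-analogs}
Here and in the next paragraph, $q$ is a prime power. The schemes $\bil$ with $m\ge n$ and $\her$ are defined on the $m\times n$ matrices over $\FF_q$ and on the Hermitian $n\times n$ matrices over $\FF_{q^2}$, respectively. Two matrices are in $R_i$ if their difference has rank~$i$. The scheme $\alt$ is defined on the alternating $m\times m$ matrices over $\FF_q$. It has $n=\lfloor m/2\rfloor$ classes, and $R_i$ corresponds to rank $2i$.

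\subsubsection*{Ordinary $q$-analogs}
The scheme $J_q(n,m)$ with $m\ge n$ is defined on the $n$-spaces in $\FF_q^{m+n}$, and $\herpol$ on the totally isotropic $n$-spaces of a nondegenerate Hermitian form on $\FF_{q^2}^{2n}$. Two spaces are in $R_i$ if they meet in dimension $n-i$. The scheme $\half$ is defined on one of the two families of totally singular $m$-spaces of a hyperbolic quadratic form on $\FF_q^{2m}$. It has $n=\lfloor m/2\rfloor$ classes, and $R_i$ corresponds to meeting in dimension $m-2i$.

\medskip
For $x\in\RR^{n+1}$, write $x'_k=\sum_iQ_k(i)x_i$. For $1\le d\le n$, Delsarte's \emph{(primal) LP} for $d$-codes is
\begin{equation}\label{eq:primal}
\begin{aligned}
\text{maximize}\quad&x_0+x_1+\dots+x_n\\
\text{subject to}\quad&x_0=1,\quad x_i=0\ \ (1\le i<d),\quad x_i\ge0\ \ (d\le i\le n),\quad x'_k\ge0\ \ (1\le k\le n),
\end{aligned}
\end{equation}
and its optimum is denoted by $\LP(d)$. The inner distribution of a $d$-code is a feasible solution $x$, and $x'$ is then its dual distribution.

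\section{Main result}\label{sec:main}

Following \cite{SW}, we attach to the $q$-analogs the parameters
\begin{equation}\label{eq:bc}
(b,c)=\begin{cases}
(q,q^{m-n})&\text{for $\bil$ and $J_q(n,m)$},\\
(-q,-1)&\text{for $\her$ and $\herpol$},\\
(q^2,1/q)&\text{for $\alt$ and $\half$ with even $m$},\\
(q^2,q)&\text{for $\alt$ and $\half$ with odd $m$}.
\end{cases}
\end{equation}

\begin{thm}[{cf.\ \cite[Thm.~3.1]{SW}}]\label{thm:main}
Let $1\le d\le n$ and $t=n-d+1$.
\begin{enumerate}[(a)]
\item In $J(n,m)$ with $m\ge d(n-1)$, we have $\LP(d)=\binom{m+n}{t}\big/\binom nt$.
\item In $H(n,q)$ with $q\ge\max\{d,n-d+2\}$, we have $\LP(d)=q^t$.
\item In $J_q(n,m)$, in $\half$, and for odd $d$ in $\herpol$, we have
\[
\LP(d)=|X|\prod_{i=0}^{d-2}\frac{qb^i-1}{qcb^{n+i}-1}.
\]
For even $d$ in $\herpol$, the optimum is this expression multiplied by
\begin{equation}\label{eq:eps}
\varepsilon(n,d)=\frac{(b^{t+1}-1)+q\,\frac{b^{n+d-2}-1}{qb^{d-2}-1}\,(b^t-1)}{(b^{t+1}-1)+q\,\frac{b^{n+d-2}-1}{b^{n+d-1}-1}\,(b^t-1)}.
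\end{equation}
\item In $\bil$, in $\alt$, and for odd $d$ in $\her$, we have $\LP(d)=(cb^n)^t$. For even $d$ in $\her$, the optimum is this expression multiplied by
\begin{equation}\label{eq:epsher}
\frac{(b^{t+1}-1)+b^n(b^t-1)}{b^{t+1}-b^t}.
\end{equation}
\end{enumerate}
The same formulas hold in every association scheme with the same $P$- and $Q$-numbers.
\end{thm}

The last sentence needs no proof, since \eqref{eq:primal} depends only on the $Q$-numbers. Parts (b), (c), and (d) are as in \cite{SW}. Part (a) is stronger: in \cite{SW}, it is stated for sufficiently large $m$ under divisibility conditions and is deduced from the existence of designs \cite{Keevash}, \cite{GKLO}. For part (b), the proof in \cite{SW} quotes a solution of Piret from \cite[\S~4.3.2]{DelsartePhD}. We use none of these results. The consequences drawn in \cite[\S~3]{SW} for further polar spaces and for intersecting sets rest only on the statement of the theorem, so we do not repeat them.

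\section{\texorpdfstring{$P$- and $Q$-numbers}{P- and Q-numbers} of the classical association schemes}\label{sec:PQ}

Put $b=1$ for the Hamming and Johnson schemes. Put $\eta=0$ for the affine and $\eta=1/q$ for the ordinary $q$-analogs, and note that $|cb|\ge2$ in \eqref{eq:bc}. For an integer $j$, let $[j]=(b^j-1)/(b-1)$, with $[j]=j$ if $b=1$.

Each of our schemes has \emph{classical parameters} $(n,b,\alpha,\beta)$ as in Table~\ref{tab}, see \cite[Table~6.1]{BCN}. In terms of
\[
\beta_j=\beta-\alpha[j],\qquad\gamma_j=1+\alpha[j],\qquad\sigma_j=\gamma_j+\beta b^j,
\]
this means that $(X,R_1)$ is a distance-regular graph with intersection numbers
\begin{equation}\label{eq:BC}
B_i=([n]-[i])\beta_i,\qquad C_i=[i]\gamma_{i-1}.
\end{equation}
In particular, $v_iB_i=v_{i+1}C_{i+1}$.

\begin{table}[ht]
\caption{Classical parameters.}\label{tab}
\centering
\renewcommand*{\arraystretch}{1.3}
\begin{tabular}{cccccc}
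\toprule
scheme&$\alpha$&$\beta$&$\beta_j$&$\gamma_j$&$\sigma_j$\\
\midrule
$H(n,q)$&$0$&$q-1$&$q-1$&$1$&$q$\\
$J(n,m)$&$1$&$m$&$m-j$&$j+1$&$m+j+1$\\[1ex]
$q$-analogs&$\dfrac{b-1}{1-\eta}$&$\dfrac{cb^n-1}{1-\eta}$&$\dfrac{cb^n-b^j}{1-\eta}$&$\dfrac{b^j-\eta}{1-\eta}$&$\dfrac{cb^{n+j}-\eta}{1-\eta}$\\[2ex]
\bottomrule
\end{tabular}
\end{table}

By \cite[\S~8.4]{BCN}, the idempotents can be ordered such that $P_1(k)$ equals
\[
\theta_k=[n-k]\beta_k-[k],
\]
and the scheme is $Q$-polynomial in this ordering, with $Q_k(i)$ a polynomial of degree $k$ in $z_i=[n-i]$. As in every distance-regular graph, $P_i(k)$ is a polynomial of degree $i$ in $\theta_k$ with leading coefficient $1/(C_1\cdots C_i)$. For the $q$-analogs, we have explicitly
\begin{equation}\label{eq:hyp}
u_{ik}=\sum_{l=0}^{\min\{i,k\}}\frac{(b^{-i})_l\,(b^{-k})_l\,(\eta c^{-1}b^{k-2n})_l}{(b^{-n})_l\,(c^{-1}b^{-n})_l\,(b)_l}\,b^l,\qquad\text{where }(a)_l=\prod_{j=0}^{l-1}(1-ab^j).
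\end{equation}
These formulas come from \cite{DelsarteBilinear}, \cite{DelGoe}, \cite{SchmidtHermitian}, \cite{DelsarteHahn}, \cite{SWSteiner} and are collected in \cite[\S~4]{SW}. We need only the last row and the last column of the matrix $(u_{ik})$.

\begin{lem}\label{lem:last}
For $0\le j<n$, we have
\[
u_{j+1,n}=-\frac{\gamma_j}{\beta_j}\,u_{jn}\qquad\text{and}\qquad u_{n,j+1}=-b^{2j+1-n}\,\frac{\gamma_{n-1-j}}{\beta_j}\,u_{nj}.
\]
\end{lem}
\begin{proof}
For $b=1$, this restates the familiar values $u_{jn}=u_{nj}=(1-q)^{-j}$ in $H(n,q)$, and $u_{jn}=(-1)^j/\binom mj$ and $u_{nj}=(-1)^j\binom nj/\binom mj$ in $J(n,m)$. For the $q$-analogs, put $k=n$ or $i=n$ in \eqref{eq:hyp} and apply the $q$-Chu--Vandermonde identity \cite[Eq.~(1.11.5)]{KLS}
\[
\sum_{l=0}^i\frac{(b^{-i})_l\,(x)_l}{(y)_l\,(b)_l}\,b^l=\prod_{j=0}^{i-1}\frac{x-yb^j}{1-yb^j}.
\]
This gives
\[
u_{in}=\prod_{j=0}^{i-1}\frac{\eta-b^j}{cb^n-b^j},\qquad
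u_{nk}=\prod_{j=0}^{k-1}\frac{b^j(\eta b^{k-j-n}-1)}{cb^n-b^j}=\prod_{j=0}^{k-1}\frac{b^j(\eta b^{j+1-n}-1)}{cb^n-b^j}.\qedhere
\]
\end{proof}

To treat the inner and the dual distribution at once, we read the matrix $(u_{ik})$ in two ways, which we call \emph{sides}:
\[
\begin{array}{lllll}
\text{inner side:}\quad&w_i=v_i,\quad&p_k(i)=u_{ik},\quad&\xi_i=z_i,\quad&\omega_j=b^j;\\
\text{dual side:}&w_i=\mu_i,&p_k(i)=u_{ki},&\xi_i=\theta_i,&\omega_j=\sigma_j.
\end{array}
\]
On either side, $p_k$ is a polynomial of degree $k$ in $\xi_i$, and by \eqref{eq:orth} the functions $p_0,\dots,p_n$ on $\{0,\dots,n\}$ are orthogonal with respect to $(f,h)=\sum_iw_if(i)h(i)$. Define $\xi'_0,\dots,\xi'_{n-1}$ by replacing $n$ with $n-1$ in the formula for $\xi_i$, keeping $b,\alpha,\beta$ fixed. From the identities $[n-i]-[n-l]=([l]-[i])b^{n-i-l}$ and $[l][n-l]-[i][n-i]=([l]-[i])[n-i-l]$, we obtain
\begin{equation}\label{eq:nodes}
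\xi_i-\xi_l=([l]-[i])\,\omega_{n-i-l},\qquad\xi'_i-\xi'_l=([l]-[i])\,\omega_{n-1-i-l}.
\end{equation}
We write $\Delta h(i)=h(i+1)-h(i)$ and $\Delta\xi(i)=\xi_{i+1}-\xi_i$ for $0\le i<n$.

\begin{lem}\label{lem:basic}
The following statements hold on either side.
\begin{enumerate}[(a)]
\item The numbers $b^i(\xi_i-\xi_l)$ with $i<l$ are nonzero and all have the same sign. The same is true of the numbers $b^i(\xi'_i-\xi'_l)$ with $i<l$.
\item There are positive numbers $\kappa_i$ and real numbers $\lambda_k$ such that, for all functions $h$ and all $k$,
\begin{equation}\label{eq:parts}
\sum_{i=0}^{n-1}\kappa_i\,\Delta h(i)\,\Delta p_k(i)=\lambda_k\,(h,p_k).
\end{equation}
On the inner side, $\kappa_i=v_iB_i$.
\item Let $\tau_j(i)=\prod_{l=0}^{j-1}(\xi_i-\xi_l)$ and $\tau'_j(i)=\prod_{l=0}^{j-1}(\xi'_i-\xi'_l)$. Then, for $1\le j\le n$,
\[
\Delta\tau_j(i)=[j]\,\Delta\xi(i)\,\tau'_{j-1}(i).
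\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $i<l$, the number $[l]-[i]=b^i[l-i]$ has the sign of $b^{l-1}$. By Table~\ref{tab}, the numbers $\omega_j/b^j$ with $j>-n$ are nonzero and of constant sign. Now use \eqref{eq:nodes}.

(b) On the inner side, the three-term recurrence of a distance-regular graph reads
\[
(\theta_0-\theta_k)\,p_k(i)=C_i\,\Delta p_k(i-1)-B_i\,\Delta p_k(i),\qquad\text{where }C_0=B_n=0.
\]
Multiply by $v_ih(i)$, sum over $i$, and use $v_iB_i=v_{i+1}C_{i+1}$. Since the scheme is $Q$-polynomial, the same recurrence holds on the dual side, with $Q_1(0)-Q_1(k)$ in place of $\theta_0-\theta_k$ and with the Krein parameters $B_i^*=q^i_{1,i+1}$ and $C_i^*=q^i_{1,i-1}$ in place of $B_i$ and $C_i$. These satisfy $\mu_iB_i^*=\mu_{i+1}C^*_{i+1}>0$ for $0\le i<n$, see \cite[\S~2.3, \S~2.7]{BCN}. Hence the same computation applies.

(c) From \eqref{eq:nodes} and $[l]-[i+1]=b([l-1]-[i])$, we get $\Delta\xi(i)=-b^i\omega_{n-1-2i}$ and
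\[
\tau_j(i)=([j-1]-[i])\,\omega_{n-i}\,\tau'_{j-1}(i),\qquad\tau_j(i+1)=-b^{j-1}[i+1]\,\omega_{n-i-j}\,\tau'_{j-1}(i).
\]
So the claim follows from
\[
b^{j-1}[i+1]\,\omega_{n-i-j}+([j-1]-[i])\,\omega_{n-i}=b^i[j]\,\omega_{n-1-2i}.
\]
This identity is linear in the sequence $(\omega_l)$. For $b\ne1$, it is immediate for $\omega_l=1$ and for $\omega_l=b^l$. For $b=1$, it is immediate for $\omega_l=1$ and for $\omega_l=l$. In each case, our sequence is a linear combination of these two.
\end{proof}

\section{Linear programming}\label{sec:LP}

The \emph{dual LP} of \eqref{eq:primal} minimizes $\sum_k\mu_ky_k$ subject to $y_0=1$, $y_k\ge0$ for all $k$, and $\sum_kQ_k(i)y_k\le0$ for all $i\ge d$. We use complementary slackness in the following form.

\begin{lem}\label{lem:slack}
Let $y$ satisfy $y_0=1$, $y_k\ge0$ for all $k$, and $\sum_kQ_k(i)y_k=0$ for all $i\ge d$. If some feasible solution $x$ of \eqref{eq:primal} has $x'_ky_k=0$ for all $k\ge1$, then $\LP(d)=\sum_k\mu_ky_k$.
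\end{lem}
\begin{proof}
Every feasible solution $x$ satisfies
\[
\sum_ix_i=x'_0\le\sum_kx'_ky_k=\sum_ix_i\sum_kQ_k(i)y_k=\sum_k\mu_ky_k,
\]
with equality if $x'_ky_k=0$ for all $k\ge1$.
\end{proof}

From now on, we fix a scheme and a value of $d$ as in Theorem~\ref{thm:main}, and we put
\[
t=n-d+1,\qquad e=\begin{cases}2&\text{if $b<0$ and $d$ is even},\\1&\text{otherwise},\end{cases}\qquad K=\{e,e+1,\dots,e+t-1\}.
\]
Thus $d-e$ is even whenever $b<0$. We will construct a dual solution $y$ that is supported on $\{0\}\cup K$ and a primal solution $x$ for which $x'$ vanishes on $K$.

\section{Feasible solution of the dual LP}\label{sec:dual}

\begin{prop}\label{prop:dual}
The vector $y$ given by
\[
y_k=\prod_{l\in\{1,\dots,n\}\setminus K}\frac{\theta_k-\theta_l}{\theta_0-\theta_l}
\]
is supported on $\{0\}\cup K$ and satisfies the conditions on $y$ in Lemma~\ref{lem:slack}. Moreover, $\sum_k\mu_ky_k$ is the value of $\LP(d)$ stated in Theorem~\ref{thm:main}.
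\end{prop}
\begin{proof}
The claim on the support and $y_0=1$ are clear. Since $y_k$ is a polynomial of degree $d-1$ in $\theta_k$, it is orthogonal to $p_d,\dots,p_n$ on the dual side. This says that $\sum_kQ_k(i)y_k=0$ for $i\ge d$. Let $k\in K$. By Lemma~\ref{lem:basic}(a), each of the $d-e$ factors with $l>k$ has the sign of $b^k$, so their product is positive. A further factor occurs only if $e=2$. It has $l=1$, and it is positive by Lemma~\ref{lem:basic}(a), since then $b<0$. Hence $y_k\ge0$ for all $k$.

To find the objective function value, put
\[
\pi_d(k)=\prod_{l=t+1}^n\frac{\theta_k-\theta_l}{\theta_0-\theta_l},\qquad F(i)=\sum_k\mu_k\pi_d(k)u_{ik},\qquad\Lambda_d=F(0).
\]
As above, $F$ vanishes at $d,\dots,n$. Since $\pi_d(k)=0$ for $k>t$, the function $F$ is a polynomial of degree at most $t$ in $z_i$. It is therefore a multiple of $\prod_{l=d}^n(z_i-z_l)$. Writing $[j]!=[1]\cdots[j]$ and using $z_i-z_l=b^{n-l}[l-i]$, we obtain
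\[
F(0)=F(d-1)\,\frac{[n]!}{[d-1]!\,[t]!}.
\]
Next, expand $\pi_d$ in $P_0,\dots,P_{d-1}$. By \eqref{eq:orth}, the value $F(d-1)$ is $|X|$ times the coefficient of $P_{d-1}$. Comparing leading coefficients and using \eqref{eq:BC} and $\theta_0-\theta_l=[l]\sigma_{n-l}$ gives
\[
F(d-1)=|X|\,\frac{C_1\cdots C_{d-1}}{\prod_{l=t+1}^n(\theta_0-\theta_l)}=|X|\,\frac{[d-1]!\,[t]!}{[n]!}\prod_{i=0}^{d-2}\frac{\gamma_i}{\sigma_i}.
\]
Consequently,
\begin{equation}\label{eq:Lambda}
\Lambda_d=\sum_k\mu_k\pi_d(k)=|X|\prod_{i=0}^{d-2}\frac{\gamma_i}{\sigma_i}.
\end{equation}
If $e=1$, then $y=\pi_d$. By Table~\ref{tab}, the value \eqref{eq:Lambda} is the one in Theorem~\ref{thm:main}, where we use that $|X|=(cb^n)^n$ for the affine $q$-analogs.

If $e=2$, then
\[
y=\frac{(\theta_0-\theta_{t+1})\,\pi_d+(\theta_{t+1}-\theta_1)\,\pi_{d-1}}{(\theta_0-\theta_{t+1})+(\theta_{t+1}-\theta_1)}.
\]
By \eqref{eq:nodes}, we have $\theta_0-\theta_{t+1}=[t+1]\sigma_{d-2}$ and $\theta_{t+1}-\theta_1=q[t]\sigma_{d-3}$. Together with $\Lambda_{d-1}=\Lambda_d\,\sigma_{d-2}/\gamma_{d-2}$, this yields
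\[
\sum_k\mu_ky_k=\Lambda_d\,\frac{[t+1]+q[t]\,\sigma_{d-3}/\gamma_{d-2}}{[t+1]+q[t]\,\sigma_{d-3}/\sigma_{d-2}}.
\]
By Table~\ref{tab}, the fraction is \eqref{eq:eps} for $\eta=1/q$ and \eqref{eq:epsher} for $\eta=0$.
\end{proof}

\section{Feasible solution of the primal LP}\label{sec:primal}

This section is devoted to the following result. Combined with Proposition~\ref{prop:dual} and Lemma~\ref{lem:slack}, it proves Theorem~\ref{thm:main}.

\begin{prop}\label{prop:primal}
The primal LP \eqref{eq:primal} has a feasible solution $x$ with $x'_k=0$ for all $k\in K$.
\end{prop}

For $d=1$, take $x_i=v_i$. So let $d\ge2$. For a function $f$ on $\{0,\dots,n\}$, put $g(k)=\sum_iv_if(i)u_{ik}$. The conditions
\begin{equation}\label{eq:conditions}
f(1)=\dots=f(d-1)=0\qquad\text{and}\qquad g(k)=0\quad\text{for all }k\in K
\end{equation}
are $n$ homogeneous linear equations in $n+1$ unknowns, and we fix a nonzero solution $f$. On the inner side, $f$ is orthogonal to $p_k$ for all $k\in K$. By \eqref{eq:orth}, we have $\sum_k\mu_kg(k)u_{ik}=|X|f(i)$. Hence $g$ is nonzero, and on the dual side it is orthogonal to $p_1,\dots,p_{d-1}$.

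Call a function $h$ \emph{one-signed} if $h(0)\ne0$ and $h(i)/h(0)\ge0$ for all $i$. It is enough to show that $f$ and $g$ are one-signed. Indeed, the numbers $x_i=v_if(i)/f(0)$ are then nonnegative, and the numbers $x'_k=\mu_kg(k)/f(0)$ are nonnegative as well because $x'_0=\sum_ix_i>0$.

\subsection{Differences of the two distributions}\label{subsec:diff}

The next lemma is the key step.

\begin{lem}\label{lem:key}
Consider either side. Let $r\ge1$, and let $N$ be a subset of $\{0,\dots,n-1\}$ of size $r+1$. Suppose that $h$ is a nonconstant function orthogonal to $p_1,\dots,p_r$ and that $\Delta h$ vanishes outside $N$. Then
\begin{equation}\label{eq:const}
\kappa_k\,\Delta h(k)\,\Delta\xi(k)\prod_{l\in N\setminus\{k\}}(\xi'_k-\xi'_l)
\end{equation}
is nonzero and independent of $k\in N$. Moreover, there is a constant $a\ne0$ such that
\begin{equation}\label{eq:product}
\Delta h(k)=a\,\Delta p_n(k)\prod_{l\in\{0,\dots,n-1\}\setminus N}(\xi'_k-\xi'_l)\qquad\text{for all }k\in N.
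\end{equation}
\end{lem}
\begin{proof}
For $1\le j\le r$, the function $\tau_j$ is a linear combination of $p_0,\dots,p_r$. Since $\Delta p_0=0$, identity \eqref{eq:parts} gives $\sum_k\kappa_k\Delta h(k)\Delta\tau_j(k)=0$. By Lemma~\ref{lem:basic}(c), this means that
\[
\sum_{k\in N}\kappa_k\,\Delta h(k)\,\Delta\xi(k)\,G(\xi'_k)=0
\]
for every polynomial $G$ of degree less than $r$. Given distinct $k,k'\in N$, choose $G(z)=\prod_{l\in N\setminus\{k,k'\}}(z-\xi'_l)$. Only two terms survive, and multiplying by $\xi'_k-\xi'_{k'}$ shows that \eqref{eq:const} has the same value at $k$ and at $k'$. This value is nonzero because $h$ is nonconstant.

What we have just proved also applies to the function $p_n$, with the full set $\{0,\dots,n-1\}$ in place of $N$. Dividing the two resulting identities gives \eqref{eq:product}.
\end{proof}

\subsection{Nonnegativity}\label{subsec:nonneg}

The following proposition shows that $g$ is always one-signed and that $f$ is one-signed if $e=1$.

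\begin{prop}\label{prop:onesigned}
Consider either the dual side with $(r,s)=(d-1,t+e-1)$ or, provided that $e=1$, the inner side with $(r,s)=(t,d-1)$. Let $h$ be a nonzero function that vanishes at $e,e+1,\dots,s$ and is orthogonal to $p_1,\dots,p_r$. Then $h$ is one-signed. If $h(0)>0$, $b<0$, and $s<n$, then also
\begin{equation}\label{eq:dominate}
\sum_{k=s+1}^{n-1}|\Delta h(k)|\le\Delta h(s).
\end{equation}
\end{prop}
\begin{proof}
The function $h$ is nonconstant, and $\Delta h$ vanishes outside the set
\[
N=\{0,\dots,e-1\}\cup\{s,\dots,n-1\}
\]
of size $r+1$. So Lemma~\ref{lem:key} applies.

\smallskip\noindent\textit{Step 1: the first signs.}
Let $\varsigma=\sign(b)$, and let $\nu_k$ be the number of $l\in N$ with $l\ge k$. By \eqref{eq:const} and Lemma~\ref{lem:basic}(a), the sign of $\Delta h(k)/\Delta h(0)$ for $k\in N$ is
\[
\varsigma^{k\nu_k}\prod_{l\in N,\ l<k}(-\varsigma^l).
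\]
If $b<0$, then $n-s=d-e$ is even on the dual side and $s=d-1$ is even on the inner side. Thus $\varsigma^{s(n-s)}=1$ in all cases. For $k=s<n$, we have $\nu_k=n-s$, so the sign is $-1$ if $e=1$, and it is $\varsigma=-1$ if $e=2$. For $e=2$ and $k=1$, the number $\nu_k=n-s+1$ is odd, so the sign is $+1$. Replacing $h$ by $-h$ if necessary, we therefore have $\Delta h(k)<0$ for $k<e$, and $\Delta h(s)>0$ if $s<n$. Since $h(e)=0$, it follows that $h(k)>0$ for $k<e$. The remaining values of $h$ are the partial sums
\begin{equation}\label{eq:partial}
h(i)=\Delta h(s)+\Delta h(s+1)+\dots+\Delta h(i-1)\qquad(s<i\le n).
\end{equation}

\smallskip\noindent\textit{Step 2: the ratio of consecutive terms.}
Let $s<k<n$ and $\rho_k=\Delta h(k)/\Delta h(k-1)$. By \eqref{eq:nodes}, the product in \eqref{eq:product} equals $\prod_{l=e}^{s-1}(-b^l[k-l]\,\omega_{n-1-k-l})$. Its quotient at $k$ and $k-1$ telescopes, so that
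\[
\rho_k=\frac{\Delta p_n(k)}{\Delta p_n(k-1)}\cdot\frac{[k-e]\,\omega_{n-k-s}}{[k-s]\,\omega_{n-k-e}}.
\]
By Lemma~\ref{lem:last}, the quotient $\Delta p_n(k)/p_n(k)$ is $-(1+\beta)/\beta_k$ on the inner side and $-b^{2k+1-n}\sigma_{n-2k-1}/\beta_k$ on the dual side. Hence
\begin{equation}\label{eq:rho}
\rho_k=-\frac{[k-e]}{[k-s]\,\beta_k}\times
\begin{cases}
b^{e-s}\gamma_{k-1}&\text{on the inner side},\\[1ex]
b^{2k+1-n}\gamma_{n-k}\,\dfrac{\sigma_{n-2k-1}\,\sigma_{n-k-s}}{\sigma_{n-2k+1}\,\sigma_{n-k-e}}&\text{on the dual side}.
\end{cases}
\end{equation}
For the $q$-analogs, put $j=n-k\ge1$ and $S_i=1-\eta c^{-1}b^{-i}$. Then Table~\ref{tab} turns \eqref{eq:rho} into
\begin{equation}\label{eq:rhoq}
\rho_k=-\frac{1}{b\,(cb^j-1)}\cdot\frac{1-b^{e-k}}{1-b^{s-k}}\cdot M_k,
\end{equation}
where
\[
M_k=\begin{cases}
1-\eta b^{1-k}&\text{on the inner side},\\[1ex]
(1-\eta b^{-j})\,\dfrac{S_{2j-1}\,S_{n+j-s}}{S_{2j+1}\,S_{n+j-e}}&\text{on the dual side}.
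\end{cases}
\]

\smallskip\noindent\textit{Step 3: the case $b>0$.}
Here $e=1$ and $\rho_k<0$. We claim that $|\rho_k|\le1$. The terms in \eqref{eq:partial} then alternate in sign and do not increase in absolute value, so that $h(i)\ge0$.

For $b=1$, we use $(k-1)/(k-s)\le s$. In $H(n,q)$, this gives $|\rho_k|\le s/(q-1)\le1$, since $s\in\{d-1,t\}$ and $q\ge\max\{d,t+1\}$. In $J(n,m)$, the quotient of the $\sigma$'s in \eqref{eq:rho} is at most $1$. So $(m-k)|\rho_k|$ is at most $sk$ on the inner side and at most $s(n-k+1)\le t(d-1)$ on the dual side. Both bounds are at most $(d-1)(n-1)\le m-n+1\le m-k$.

For $b\ge2$, we have $0<S_1\le S_2\le\cdots$ and thus $0<M_k\le1$. Moreover, $b(1-b^{s-k})\ge b-1\ge1$ and $cb^j-1\ge1$. Hence \eqref{eq:rhoq} gives $|\rho_k|\le1$.

\smallskip\noindent\textit{Step 4: the case $b=-q$.}
We use that $1-b^{-i}$ is at least $\frac34$ for $i\ge1$, at most $\frac98$ for $i\ge2$, and at least $\frac{15}{16}$ for $i\ge3$. The middle factor in \eqref{eq:rhoq} is $1$ if $s=e$, and otherwise it is at most $\frac98\big/\frac34=\frac32$. Next, we show that $0<M_k\le\frac43$. For $\eta=0$, we have $M_k=1$. Otherwise, $\eta=-1/b$ and $S_i=1-b^{-i-1}$. Then $M_k=1+b^{-k}\le\frac54$ on the inner side, whereas on the dual side
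\[
M_k=\frac{1-b^{-2j}}{1-b^{-j-1}}\cdot\frac{S_{n+j-s}}{S_{n+j-e}}\le\frac{16}{15}\cdot\frac{9/8}{15/16}<\frac43.
\]
Here we used that the first factor equals $1$ for $j=1$ and that $n+j-e\ge n+j-s\ge3$. Altogether,
\[
|\rho_k|\le\frac12\cdot\frac32\cdot\frac43\cdot\frac1{|b^j+1|}\le\frac1{q^j-1}.
\]
Thus $|\rho_{n-1}|\le1$, and $|\rho_k|\le\frac12$ for $k<n-1$. Downward induction on $k$ now gives $\sum_{l>k}|\Delta h(l)|\le|\Delta h(k)|$ for all $k\ge s$. This proves \eqref{eq:dominate}, and \eqref{eq:partial} shows that $h(i)\ge0$.
\end{proof}

\subsection{Hermitian schemes and even \texorpdfstring{$d$}{d}}\label{subsec:even}

It remains to show that $f$ is one-signed if $e=2$. Thus the scheme is $\her$ or $\herpol$, and $d$ is even. We work on the inner side, where $f$ vanishes at $1,\dots,d-1$ and is orthogonal to $p_2,\dots,p_{t+1}$. Put $\zeta_i=b^{-i}$, so that $p_k$ is a polynomial of degree $k$ in $\zeta_i$.

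If $d=2$, then $f$ is a combination of $p_0$ and $p_1$. It is therefore a multiple of $\zeta_i-\zeta_1=b^{-i}+1/q$, which is one-signed. So let $d\ge4$. We mark with a tilde all objects that belong to the scheme with $n-1$ classes in the same family, and we put
\[
\partial h(i)=\frac{\Delta h(i)}{\zeta_{i+1}-\zeta_i}\qquad(0\le i<n).
\]

\begin{lem}\label{lem:shift}
Let $k\ge1$. If $h$ is orthogonal to $p_k$, then $\partial h$ is orthogonal to $\tilde p_{k-1}$ with respect to the weights $\tilde v_i$.
\end{lem}
\begin{proof}
By \eqref{eq:BC} and Table~\ref{tab}, we have $\tilde B_i=b^{-2}B_{i+1}$ and $\tilde C_i=C_i$. Comparing quotients of consecutive terms shows that $v_iB_i(\zeta_{i+1}-\zeta_i)^2$ is a fixed positive multiple of $\tilde v_i$. Hence, by \eqref{eq:parts}, $\partial h$ is orthogonal to $\partial p_k$ with respect to $\tilde v_i$ whenever $h$ is orthogonal to $p_k$. In particular, $\partial p_1,\dots,\partial p_n$ are pairwise orthogonal. Since $\partial p_k$ is a polynomial of degree $k-1$ in $\zeta_i$, it is a nonzero multiple of $\tilde p_{k-1}$.
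\end{proof}

We can now finish the proof of Proposition~\ref{prop:primal}. The function $\partial f$ is nonzero, vanishes at $1,\dots,d-2$, and is orthogonal to $\tilde p_1,\dots,\tilde p_t$ by Lemma~\ref{lem:shift}. These are the hypotheses of Proposition~\ref{prop:onesigned} for the inner side of the smaller scheme and the odd distance $d-1$. After replacing $f$ by $-f$ if necessary, we therefore have $\partial f(0)>0$, and the numbers $a_k=\Delta(\partial f)(k)$ satisfy
\begin{equation}\label{eq:ak}
\sum_{k=d-1}^{n-2}|a_k|\le a_{d-2}.
\end{equation}
Since $f(1)=0$, we obtain $f(0)=(1+1/q)\,\partial f(0)>0$. For $i\ge d$, summing twice and using $f(d-1)=\partial f(d-2)=0$ gives
\begin{equation}\label{eq:twice}
f(i)=\sum_{l=d-1}^{i-1}(\zeta_{l+1}-\zeta_l)\sum_{k=d-2}^{l-1}a_k=\sum_{k=d-2}^{i-2}a_k\,(\zeta_i-\zeta_{k+1}).
\end{equation}
As $d$ is even, we have $\zeta_{d-1}=-q^{1-d}$. Hence $\zeta_i-\zeta_{d-1}>0$, and for $d\le l<i$,
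\[
|\zeta_i-\zeta_l|\le q^{-d}+q^{-d-1}\le q^{1-d}-q^{-d-1}\le\zeta_i-\zeta_{d-1}.
\]
Together with \eqref{eq:ak}, this shows that the first term on the right-hand side of \eqref{eq:twice} is at least the sum of the absolute values of the others. Thus $f(i)\ge0$, and $f$ is one-signed. This proves Proposition~\ref{prop:primal}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
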